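\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
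\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cox rings for Hilbert schemes and tame quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projective crepant resolutions of $\C^{2n}/(\Gamma\wr S_n)$ share one Cox ring, that of the Hilbert scheme of $n$ points on the minimal resolution of $\C^2/\Gamma$. We find explicit generators of this ring for all $n\geq 2$ and all nontrivial finite $\Gamma\subset\SL_2(\C)$. Apart from exceptional divisors and norms, they are determinants whose degrees are the vertices of the affine Coxeter complex in a simplex of size $n-1$. For cyclic $\Gamma$ this list of degrees is minimal. We also prove that nef line bundles on the Nakajima varieties of a connected quiver without loops are always globally generated, or always normally generated, exactly when the quiver has finite or affine type.
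\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\SL_2(\C)$ be a nontrivial finite group, let $X\to\C^2/\Gamma$ be the minimal resolution, and let $n\geq 2$. The Hilbert scheme $\Hilb^n(X)$ is a crepant resolution of $\C^{2n}/(\Gamma\wr S_n)$, and every other projective crepant resolution is a torus quotient of the spectrum of its Cox ring. Donten-Bury and Wi\'sniewski \cite{DW} began a program of describing the resolutions of symplectic quotient singularities by explicit generators of such rings. In this paper we find generators for the whole family of wreath products $\Gamma\wr S_n$.

In this family, generators were computed for $n=1$ in \cite{FGL}, and for $n=2$, $\Gamma=\{\pm1\}$ in \cite{DG}. For trivial $\Gamma$ see \cite{Haiman,BCS2}. Some other four-dimensional quotients are treated in \cite{DW,DG,Grab}, and Yamagishi \cite{Yamagishi} gave an algorithm that applies to one group at a time. Bellamy and Craw \cite{BC} determined the Mori chambers of $\Hilb^n(X)$, and Bellamy, Craw and Schedler \cite{BCS2} identified the Cox ring with the ring of semi-invariants of a stable locus. For toric surfaces, Cavey, Gorsky, Oblomkov and Turner described the sections of line bundles on the Hilbert scheme \cite{CGOT1}, and found the generating degrees in the case of the blowup of $\C^2$ \cite{CGOT2}. The surface $X$ is toric only when $\Gamma$ is cyclic.

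Let $\rho_0,\dots,\rho_r$ be the irreducible representations of $\Gamma$, with $\rho_0$ trivial, and put $\delta_i=\dim\rho_i$. Recall that they correspond to vector bundles $\CR_i$ on $X$, and for $i\neq0$ to the exceptional curves $E_i\subset X$. The Picard group of $\Hilb^n(X)$ is $\Z^{r+1}$, where $\theta=(\theta_0,\dots,\theta_r)$ corresponds to $L_\theta=\bigotimes_i\det(\CR_i^{[n]})^{\theta_i}$. We write
\[
S(\theta)=H^0(\Hilb^n(X),L_\theta),\qquad \ell(\theta)=\theta\cdot\delta,\qquad |\theta|=\theta_1+\dots+\theta_r,
\]
and call $\ell(\theta)$ the \emph{level} of $\theta$. The Cox ring $\bigoplus_\theta S(\theta)$ is an algebra over $A=S(0)=\C[\C^{2n}]^{\Gamma\wr S_n}$. Let $z_0$ be the canonical section of the divisor $D_0$ of nonreduced subschemes. For $j\neq0$, let $z_j$ be that of the divisor $D_j$ of subschemes meeting $E_j$.

Let $e_0,\dots,e_r$ be the standard basis of $\Z^{r+1}$, and let $C$ be the affine Cartan matrix. The affine Weyl group $W$ acts by $s_i\theta=\theta-\theta_iCe_i$. The cone
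\[
\CF=\{\theta\in\Q^{r+1}:\ \ell(\theta)\geq0,\ \theta_1,\dots,\theta_r\geq0\}
\]
is spanned by $e_0$ and the level zero vectors $\omega_j=e_j-\delta_je_0$, $j\neq 0$. A \emph{vertex} is an element of $\CF$ in the $W$-orbit of some $e_i$. Dividing by the level identifies these with the vertices of the alcoves in the dominant Weyl chamber. Our first result bounds the generating degrees by a simplex.

\begin{theorem}\label{thm:main1}
The Cox ring of $\Hilb^n(X)$ is generated over $A$ by $z_0,\dots,z_r$, by $S(\omega_1),\dots,S(\omega_r)$, and by the spaces $S(\theta)$ for $\theta$ in the finite set
\[
\Theta_n=\{\text{vertices }\theta:\ |\theta|\leq(n-1)\ell(\theta)\}.
\]
\end{theorem}

Theorem \ref{thm:main1} is proved in Section \ref{sec:generation}. We first write every section as the determinant of a matrix over a preprojective algebra. A general matrix of level zero is then shown to be block diagonal, with one block for each branch of its determinantal curve on $X$. The bound $(n-1)\ell(\theta)$ comes from counting the blocks.

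Pulling back to $n$-tuples $(p_1,\dots,p_n)$ of points of $\C^2$ in distinct free orbits turns sections into polynomials. The generators are then given by the following formulas.

\begin{theorem}\label{thm:main2}
The space $S(\omega_j)$ is spanned by the norms $\varphi(p_1)\cdots\varphi(p_n)$ with $\varphi\in H^0(X,\det\CR_j)$. For a vertex $\theta\in We_i$, the $A$-module $S(\theta)$ is generated by the $n\delta_i\times n\delta_i$ determinants
\[
\det\big(g_k(p_m)\big)_{1\leq m\leq n,\ 1\leq k\leq n\delta_i},\qquad g_k\in(\rho_i\otimes J)^\Gamma .
\]
Here $J\subset\C[x,y]$ is the $\Gamma$-invariant ideal $J_\sigma$ of Section \ref{sec:explicit}, which does not depend on $n$.
\end{theorem}

We call a degree $\theta\neq0$ \emph{necessary} if $S(\theta)$ is not spanned by products of two sections of nonzero degrees. Every homogeneous set of generators has an element in each necessary degree.

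\begin{theorem}\label{thm:necessary}
The following degrees are necessary:
\begin{enumerate}
\item the degrees of $z_0,\dots,z_r$, and all elements of $\Theta_n$ of level one;
\item each $\omega_j$, except possibly when $n=2$ and $E_j$ meets three other exceptional curves;
\item any given vertex, once $n$ is large enough.
\end{enumerate}
\end{theorem}

For cyclic $\Gamma$ all $\delta_i$ equal one, so we obtain a sharp answer.

\begin{corollary}
If $\Gamma$ is cyclic of order $r+1$, then the $\binom{n-1+r}{r}+2r+1$ degrees in Theorem \ref{thm:main1} form the minimal list of generating degrees.
\end{corollary}

In types $D$, $E_6$, $E_7$ and $E_8$, Theorem \ref{thm:necessary}(3) shows that generators of level $2$, $3$, $4$ and $6$ respectively are needed for large $n$. For a given $n$ we do not determine which elements of $\Theta_n$ of level at least two can be omitted.

The resolutions above are Nakajima quiver varieties, and most of our argument applies to any dimension vector and framing. Nef line bundles are globally generated, with section rings generated in degree one, on $X$ by Lipman \cite{Lipman}, on cotangent bundles of flag varieties by Broer \cite{Broer}, and on $\Hilb^n(\C^2)$ by Haiman \cite{Haiman}. The next theorem, proved in Section \ref{sec:nef}, determines how far this extends among quiver varieties. A line bundle is \emph{movable} if the base locus of some positive power has codimension at least two.

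\begin{theorem}\label{thm:tame}
For a connected quiver $Q$ without loops, the following are equivalent.
\begin{enumerate}
\item $Q$ has finite or affine type.
\item Every nef line bundle on every Nakajima variety $M$ of $Q$, for generic stability, is globally generated.
\item For every such $M$ and every nef $L$, the ring $\bigoplus_{k\geq0}H^0(M,L^k)$ is generated over $H^0(M,\CO)$ in degree one.
\end{enumerate}
When these hold, (3) is also true for movable $L$. In particular, the base locus of a movable line bundle equals its stable base locus.
\end{theorem}

\section{Background}

\subsection{Quiver varieties}

Let $Q$ be a connected quiver without loops, with vertex set $I$ and Cartan matrix $C$. Put $(u,u')=u\cdot Cu'$. Fix $v,w\in\N^I$ and vector spaces $V_i$ of dimension $v_i$. Let $\bM$ be the space of triples $(B,\iota,\jmath)$, where $B$ is a representation of the doubled quiver on $V=\bigoplus V_i$, and $\iota_i:\C^{w_i}\to V_i$ and $\jmath_i:V_i\to\C^{w_i}$ are linear maps. The group $G=\prod\GL(V_i)$ acts on $\bM$ with moment map $\mu:\bM\to\fg$. Let $Z=\mu^{-1}(0)$ as a scheme.

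\begin{definition}
For $\theta\in\Z^I$, let $R(\theta)\subset\C[Z]$ be the space of functions $\varphi$ with $\varphi(gx)=\prod_i\det(g_i)^{\theta_i}\varphi(x)$ for $g\in G$.
\end{definition}

By King's criterion \cite{King}, a point is $\theta$-semistable if and only if every $B$-stable graded subspace $V'\subset V$ satisfies $\theta\cdot\dim V'\geq0$ when $V'\subset\ker\jmath$, and $\theta\cdot\dim(V/V')\leq0$ when $V'\supset\operatorname{im}\iota$.

\begin{definition}
We call $\zeta\in\Q^I$ \emph{generic} if $\zeta\cdot u\neq0$ for all $u\in\N^I$ with $0\neq u\leq v$. We say that $\theta$ is \emph{adjacent} to $\zeta$ if $(\theta\cdot u)(\zeta\cdot u)\geq0$ for all such $u$.
\end{definition}

For generic $\zeta$, the group $G$ acts freely on the semistable locus $\bM^\zeta$. The Nakajima variety $M_\zeta=M_\zeta(v,w)=(Z\cap\bM^\zeta)/G$ is projective over $\Spec R(0)$. If nonempty, it is smooth, connected and symplectic of dimension $2v\cdot w-(v,v)$ \cite{Nak,CB}. It carries tautological bundles $\CV_i$ and line bundles $L_\theta=\bigotimes\det(\CV_i)^{\theta_i}$, and $L_\zeta$ is ample. If $\theta$ is adjacent to $\zeta$, then $\zeta$-stable points are $\theta$-semistable, so $L_\theta$ is semiample.

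The Kirwan map $H^*(BG,\Z)\to H^*(M_\zeta,\Z)$ is surjective \cite[Theorem 1.2]{MN}. In particular $H^1(M_\zeta,\Z)=0$, so line bundles are determined by their first Chern classes, and every line bundle is some $L_\theta$.

A small perturbation of $\zeta$ does not change $M_\zeta$. We therefore assume that the finitely many stability conditions in any one argument are generic and have nonzero coordinates. If $\theta$ is adjacent to $\zeta$, we may also take $\zeta$ as close to $\theta$ as we wish, by passing to $\theta+\varepsilon\zeta$.

Fix $i\in I$, and let $U_i$ be the sum of $\C^{w_i}$ and one copy of $V_j$ for each edge joining $i$ to a vertex $j$. The maps at $i$ assemble, with signs, into $p:U_i\to V_i$ and $q:V_i\to U_i$ with $\mu_i=pq$. The Weyl group $W$ acts on weights by $s_i\theta=\theta-\theta_iCe_i$, and on dimension vectors by $s_i*v=v+(w-Cv)_ie_i$.

\begin{theorem}\cite{Lusztig,Maffei,NakRefl}\label{thm:LMN}
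Suppose $\zeta_i>0$. Replace $V_i$ by $V_i'=\ker p$, let $q':V_i'\to U_i$ be the inclusion, and define $p'$ by $q'p'=qp$. This gives an isomorphism $M_\zeta(v,w)\simeq M_{s_i\zeta}(s_i*v,w)$.
\end{theorem}

For $\zeta_i<0$ we use the inverse map. We call these isomorphisms \emph{reflections}. The exact sequence $0\to V_i'\to U_i\to V_i\to0$ shows that they take $L_\theta$ to $L_{s_i\theta}$.

We will use Teleman's quantization theorem in the following form. For a cocharacter $\lambda$ of $G$, let $\|\lambda\|^2$ be the sum of the squares of its weights on $V$. Call $\lambda$ \emph{optimal} if, for some $\zeta$-unstable $x\in\bM$, it minimizes $\langle\zeta,\lambda\rangle/\|\lambda\|$ among the cocharacters for which $\lim_{t\to0}\lambda(t)x$ exists. For a representation $N$, let $|N|_\lambda$ be the sum of the absolute values of its negative $\lambda$-weights.

\begin{theorem}[{\cite{Teleman}, \cite[Theorem 3.29]{HL}}]\label{thm:teleman}
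Let $N$ be a finite-dimensional representation of $G$. Suppose that for each optimal $\lambda$, all $\lambda$-weights of $N$ are less than $|\bM|_\lambda-|\fg|_\lambda$. Then $H^k(\bM^\zeta,\CO\otimes N)^G$ equals $(\C[\bM]\otimes N)^G$ for $k=0$ and vanishes for $k>0$.
\end{theorem}

\subsection{Determinants}

Add to the doubled quiver a vertex $\infty$ with $V_\infty=\C$, joined to each $i$ by $w_i$ arrows in each direction. Then $\bM$ is the representation space of the enlarged quiver. For $a\in\N^I$ write $V^a=\bigoplus V_i^{\oplus a_i}$.

\begin{theorem}\cite{DZ,SV}\label{thm:det}
The space $R(\theta)$ is spanned by the determinants of the square matrices
\begin{equation}\label{eq:Phi}
\Phi=\begin{pmatrix}f&g\\ t&c\end{pmatrix}:V^a\oplus\C^N\longrightarrow V^b\oplus\C^{N'},\qquad b-a=\theta,
\end{equation}
whose blocks are linear combinations of paths.
\end{theorem}

The ring $\C[Z]$ is graded by polynomial degree. We allow infinite sums of paths, so that $\det\Phi$ lies in the graded completion. A property holds for \emph{general} $\Phi$ if it holds whenever the truncation of $\Phi$ at some fixed path length lies in a nonempty Zariski open set. Each graded component of $\det\Phi$ is a polynomial in finitely many coefficients of $\Phi$. So $R(\theta)$ is already spanned by the graded components of $\det\Phi$ for general $\Phi$ of each size.

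Let $\Pi$ be the preprojective algebra of $Q$, completed with respect to path length. It is obtained by imposing the relations $\mu_i=0$ and killing the paths through $\infty$. The block $f$ has an image $\bar f$ in the space $\Pi(a,b)$ of matrices over $\Pi$ of the same shape. The \emph{weight} of such a matrix is $b-a$. Two matrices are \emph{equivalent} if they differ by left and right multiplication by invertible matrices.

\subsection{Hilbert schemes}\label{sec:hilb}

An affine quiver is the McKay quiver of a group $\Gamma$, with $I=\{0,\dots,r\}$. The kernel of $C$ is $\Z\delta$, and the vectors $e_i$ with $\delta_i=1$ are distinct modulo $C\Z^I$. Let $E=\bigcup E_j$ with its reduced structure. Let $\widehat X$ be the base change of $X$ to the complete local ring of $\C^2/\Gamma$ at the origin.

\begin{theorem}\cite{AV,KV}\label{thm:mckay}
The bundle $\CR_i$ is globally generated of rank $\delta_i$, its sections are $(\rho_i\otimes\C[x,y])^\Gamma$, and $\CR_0=\CO$. Its degree on $E_j$ is $1$ for $j=i$ and $0$ otherwise. Writing $\CR^a=\bigoplus\CR_i^{\oplus a_i}$, we have
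\[
\Hom_{\widehat X}(\CR^a,\CR^b)=\Pi(a,b),\qquad\Ext^1_{\widehat X}(\CR^a,\CR^b)=0.
\]
\end{theorem}

We write $M_+$ for $M_\zeta$ when all $\zeta_i$ are positive. The variety $M_+(v,e_0)$ parametrizes the $\Gamma$-invariant ideals $J\subset\C[x,y]$ for which $V_i=(\rho_i\otimes\C[x,y]/J)^\Gamma$ has dimension $v_i$ \cite{VV}.

\begin{theorem}[{\cite{Kuznetsov}, \cite[Theorems 1.1, 1.2 and \S1.2]{BC}}]\label{thm:BC}
For generic $\zeta\in\CF$, the varieties $M_\zeta(n\delta,e_0)$ are crepant resolutions of $\C^{2n}/(\Gamma\wr S_n)$. One of them is $\Hilb^n(X)$, with $\CV_i=\CR_i^{[n]}$. The birational maps between them are isomorphisms in codimension one and preserve each $L_\theta$.
\end{theorem}

We may therefore compute the Cox ring on any of these models. If $\zeta\cdot\delta>0$, every length $n$ subscheme of $(\C^2\setminus0)/\Gamma$ gives a $\zeta$-stable point with $\jmath=0$. Such points are dense in $M_\zeta(n\delta,e_0)$, so $\jmath$ vanishes at all stable points.

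\section{Algebraic properties of the semi-invariant ring}

In this section we show that sections of $L_\theta$ come from $R(\theta)$, and then factor the spaces $R(\theta)$.

\subsection{Extending sections}

The goal here is the following statement. We do not assume that $\mu$ is flat or that $Z$ is normal.

\begin{proposition}\label{prop:surj}
If $\theta\in\Z^I$ is adjacent to $\zeta$, then $R(\theta)\to H^0(M_\zeta,L_\theta)$ is surjective.
\end{proposition}

We prove this first when $v$ is \emph{dominant}, meaning $w-Cv\geq0$, and then apply reflections. The use of Teleman's theorem for Hamiltonian reductions follows \cite{HL}. Put
\[
\Delta(u)=u\cdot w-(u,v-u)=u\cdot(w-Cv)+(u,u).
\]

\begin{lemma}\label{lem:window}
Suppose that $\Delta(u)+\sgn(\zeta\cdot u)\,\theta\cdot u>0$ for all $0\neq u\leq v$. Then $R(\theta)\to H^0(M_\zeta,L_\theta)$ is an isomorphism.
\end{lemma}

\begin{proof}
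Let $\lambda$ be optimal, and let $V(k)$ be its weight spaces. The nonzero weights can be perturbed independently without affecting the existence of the limit. Differentiating $\langle\zeta,\lambda\rangle/\|\lambda\|$ at its negative minimum shows that $\zeta\cdot\dim V(k)$ has the sign of $-k$ whenever $k\neq0$ and $V(k)\neq0$.

For $k\geq1$, let $u_k^+$ and $u_k^-$ be the dimension vectors of $\bigoplus_{j\geq k}V(j)$ and $\bigoplus_{j\leq-k}V(j)$. When nonzero, they satisfy $\zeta\cdot u_k^+<0$ and $\zeta\cdot u_k^->0$. The distance between two integers is the number of half-integers between them, and this gives
\[
|\bM|_\lambda-2|\fg|_\lambda=\sum_{k\geq1}\big(\Delta(u_k^+)+\Delta(u_k^-)\big),\qquad
\langle\theta,\lambda\rangle=\sum_{k\geq1}\big(\theta\cdot u_k^+-\theta\cdot u_k^-\big).
\]
The hypothesis now gives $\langle\theta,\lambda\rangle+|\fg|_\lambda<|\bM|_\lambda-|\fg|_\lambda$. All weights of $\bigwedge^j\fg$ are at most $|\fg|_\lambda$. So Theorem \ref{thm:teleman} applies to $\bigwedge^j\fg\otimes\C_\theta$ for every $j$, where $\C_\theta$ is the character $\theta$.

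Since $G$ acts freely on $\bM^\zeta$, the map $\mu$ is a submersion there, and its Koszul complex resolves $\CO_Z$ on $\bM^\zeta$. Hence $H^\bullet(M_\zeta,L_\theta)$ is computed by the complex $(\C[\bM]\otimes\bigwedge^\bullet\fg\otimes\C_\theta)^G$. Its cohomology in degree zero is $R(\theta)$.
\end{proof}

\begin{lemma}\label{lem:kac}
Let $v$ be dominant. If $M_\zeta$ is nonempty, or if all $w_i$ are positive, then $\Delta(u)>0$ for all $0\neq u\leq v$.
\end{lemma}

\begin{proof}
Put $\tau_i=u_i/v_i$ on the support of $v$. Expanding both sides verifies the following framed version of an identity of Kac \cite{Kac}:
\[
\Delta(u)=\sum_i(w-Cv)_iv_i\tau_i(1-\tau_i)+\sum_{\text{edges }\{i,j\}}v_iv_j(\tau_i-\tau_j)^2+\sum_iw_iv_i\tau_i^2 .
\]
So $\Delta(u)>0$ unless $w$ vanishes on some connected component of the support of $v$. In that case, the part of $V$ on this component lies in $\ker\jmath$ and has a $B$-stable complement containing $\operatorname{im}\iota$. King's criterion then shows that $M_\zeta$ is empty.
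\end{proof}

The next lemma compares semi-invariants in the manner of \cite{Lusztig,Maffei}.

\begin{lemma}\label{lem:reflect}
If $\theta_i\zeta_i\geq0$, the reflection at $i$ identifies the image of $R(\theta)$ in $H^0(L_\theta)$ with the image of $R(s_i\theta)$ in $H^0(L_{s_i\theta})$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\zeta_i>0$ and $\theta_i\geq0$. By the first fundamental theorem, a polynomial of weight $\theta_i$ for $\GL(V_i)$ is a combination of products of $\theta_i$ maximal minors of $p$. The coefficients are polynomials in $qp$ and in the maps not involving $i$. The same holds for weight $-\theta_i$ and $\GL(V_i')$, with the maximal minors of $q'$ and with $q'p'$.

Under the reflection we have $q'p'=qp$. The isomorphism $\det V_i'\otimes\det V_i\simeq\det U_i$ identifies each maximal minor of $p$ with the complementary minor of $q'$, up to sign. Lift a semi-invariant on either side to a polynomial and make this substitution. We get a polynomial on the other side whose restriction to the stable part of $Z$ is the corresponding section. Projecting it to the required character of the whole group does not change this restriction.
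\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surj}]
We may assume that $M_\zeta$ is nonempty. If $(w-Cv)_i<0$, the reflection at $i$ decreases $v$. So a finite sequence of reflections, chosen from $v$ and $w$ alone, makes $v$ dominant. Take $\zeta$ so close to $\theta$ that Lemma \ref{lem:reflect} applies at each step and the final weight is adjacent to the final stability condition. This reduces us to dominant $v$, where Lemmas \ref{lem:window} and \ref{lem:kac} apply.
\end{proof}

\subsection{Factoring determinants}

We next prove the following product formulas, which hold for all $v$ and $w$.

\begin{proposition}\label{prop:product}
Let $m_i\in\N$.
\begin{enumerate}
\item For either sign, $R(\pm\sum m_ie_i)=R(0)\prod_iR(\pm e_i)^{m_i}$. The $R(0)$-module $R(e_i)$ is generated by the $v_i\times v_i$ determinants whose columns are paths from $\infty$ to $i$.
\item If $Q$ is affine, then $R(\sum_{j\neq0}m_j\omega_j)=R(0)\prod_{j\neq0}R(\omega_j)^{m_j}$.
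\end{enumerate}
\end{proposition}

Its geometric consequence is as follows.

\begin{corollary}\label{cor:normal}
Let $Q$ have finite or affine type, and let $\theta\in\Z^I$ be adjacent to $\zeta$. Then the section ring of $L_\theta$ on $M_\zeta$ is generated in degree one, and $L_\theta$ is globally generated.
\end{corollary}

\begin{proof}
If $Q$ has finite type, or is affine and $\theta\cdot\delta\neq0$, then $\theta$ is $W$-conjugate to a weight as in Proposition \ref{prop:product}(1). If $Q$ is affine and $\theta\cdot\delta=0$, the finite Weyl group moves $\theta$ to a weight as in (2). Taking $\zeta$ close to $\theta$ and applying reflections, we may assume that $\theta$ has one of these forms. Then $R(k\theta)=R(\theta)^k$ for $k\geq1$, and Proposition \ref{prop:surj} gives the first claim. The second follows because $L_\theta$ is semiample.
\end{proof}

Without framing, determinants are multiplicative in direct sums of presentations, and decompositions of general presentations are studied in \cite{DF}. Our first lemma says that framing does no harm.

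\begin{lemma}\label{lem:split}
Let $\Phi$ be as in \eqref{eq:Phi}, and suppose that $\bar f$ is equivalent to $f_1\oplus f_2$. Modulo terms of arbitrarily high degree, $\det\Phi$ is an $R(0)$-linear combination of products $\det\Phi_1\det\Phi_2$, where $\Phi_k$ has the form \eqref{eq:Phi} and its upper left block lifts $f_k$.
\end{lemma}

\begin{proof}
We work modulo paths and functions of degree greater than a fixed number. Invertible matrices over $\Pi$ lift to matrices of paths whose determinants lie in $R(0)$ and have nonzero constant term. So we may assume $\bar f=f_1\oplus f_2$. Modulo the relations $\mu_i=0$, we then have $f=f_0+g't'$. Here $f_0$ is a block diagonal lift, $g'$ is a matrix of paths from $\infty$, and $t'$ is a matrix of paths to $\infty$. Since
\[
\det\begin{pmatrix}f_0+g't'&g\\ t&c\end{pmatrix}
=\det\begin{pmatrix}f_0&g&g'\\ t&c&0\\ -t'&0&1\end{pmatrix},
\]
we may assume that $f$ is block diagonal, with blocks $V^{a_k}\to V^{b_k}$ for $k=1,2$.

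Write each of the last $N$ columns as the sum of its components in $V^{b_1}$, $V^{b_2}$ and $\C^{N'}$, and expand. In each term the columns fall into three classes. For $k=1,2$, class $k$ consists of the columns of $V^{a_k}$ and the new columns with values in $V^{b_k}$. The remaining columns form class $3$. Now write each of the last $N'$ rows as the sum of its restrictions to the three classes, and expand again. Up to permutation, each resulting matrix is block diagonal. Its determinant vanishes unless all three blocks are square. In that case the first two are matrices $\Phi_1,\Phi_2$ as required, and the third has entries in $R(0)$.
\end{proof}

The second lemma is a matrix version of the factorization of a section into branches on a rational singularity \cite{Lipman}.

\begin{lemma}\label{lem:branches}
Let $Q$ be affine, and let $b-a=\sum_{j\neq0}m_j\omega_j$ with $m_j\geq0$. A general $f\in\Pi(a,b)$ is equivalent to the direct sum of an identity matrix and, for each $j$, of $m_j$ matrices of weight $\omega_j$.
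\end{lemma}

\begin{proof}
By Theorem \ref{thm:mckay}, $f$ is a map $\CR^a\to\CR^b$ between bundles of equal rank on $\widehat X$. Its determinant is a section of a line bundle of degree $m_j$ on $E_j$. Consider the condition that $\det f|_E$ has only simple zeros, all at smooth points of $E$. It is an open condition on a truncation of $f$.

To see that the condition can be met, recall that $\CR_j$ is globally generated. So a general map $\CO^{\delta_j}\to\CR_j$ is invertible at any prescribed finite set of points. Its determinant then has a single zero on $E$, which is simple and lies on $E_j$. A direct sum of such maps and an identity matrix satisfies the condition.

Now let $f$ satisfy the condition. In particular $f$ is injective. All endomorphism rings here are finite over a complete local ring. By the Krull--Schmidt theorem, $f$ is a direct sum of maps $h:\CR^{a'}\to\CR^{b'}$ with local endomorphism rings, and each $h$ is generically invertible. Since $\Ext^1(\CR^{b'},\CR^{a'})=0$, every endomorphism of $\operatorname{coker}h$ lifts to an endomorphism of $h$. So $\operatorname{coker}h$ is zero or indecomposable.

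The support of $\operatorname{coker}h$ is proper over the complete local base and meets $E$ in a finite set. It is therefore finite over the base, and so is a disjoint union of local schemes. Hence $\det h$ has at most one zero on $E$. If it has none, then $h$ is invertible. Otherwise it has one simple zero, on some $E_j$. The degrees and ranks of $\CR^{a'}$ and $\CR^{b'}$ then give $b'-a'=\omega_j$.
\end{proof}

\begin{example}
Let $\Gamma=\{\pm1\}$. An element of $\Pi(me_0,me_1)$ is an $m\times m$ matrix of odd power series in $x,y$. The lemma says that it is equivalent to a diagonal matrix if the determinant of its linear part has $m$ distinct linear factors.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:product}]
If $b-a=\sum m_ie_i$, the constant term of a general $\bar f\in\Pi(a,b)$ is injective. So $\bar f$ is equivalent to the direct sum of an identity matrix and $m_i$ copies of $0\in\Pi(0,e_i)$ for each $i$. The product formula follows from Theorem \ref{thm:det} and Lemma \ref{lem:split}. When $a=0$ and $b=e_i$, expanding \eqref{eq:Phi} along its last $N'$ rows gives the stated generators. The case of the negative sign is symmetric. Part (2) follows in the same way from Lemmas \ref{lem:split} and \ref{lem:branches}.
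\end{proof}

\section{The Cox ring of $\Hilb^n(X)$}

In this section $Q$ is affine, $w=e_0$ and $n\geq2$.

\subsection{The generating degrees}\label{sec:generation}

The following proposition reduces the infinitely many vertices to the finite set $\Theta_n$.

\begin{proposition}\label{prop:pigeon}
Let $\theta\in\CF$ be integral of level $\ell\geq1$. If $|\theta|>(n-1)\ell$, then
\[
S(\theta)=\sum_{j\neq0,\ \theta_j>0}S(\omega_j)\,S(\theta-\omega_j).
\]
\end{proposition}

\begin{proof}
Choose a generic $\zeta\in\CF$ with $\theta$ adjacent to it, and work on $M_\zeta(n\delta,e_0)$. By Proposition \ref{prop:surj}, $S(\theta)$ is spanned by the determinants of the matrices \eqref{eq:Phi}. Since $\jmath=0$, the block $t$ vanishes and $c$ is constant. Expanding along the last $N'$ rows leaves the determinants
\[
\det(f,g_1,\dots,g_{n\ell}),\qquad f\in\Pi(a,b),\quad g_k\in\Pi(e_0,b),
\]
where each $g_k$ is applied to the vector $\iota(1)\in V_0$. We may take $f$ and the $g_k$ general.

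The matrix $(f,g_1,\dots,g_\ell)\in\Pi(a+\ell e_0,b)$ has weight $\theta-\ell e_0=\sum_{j\neq0}\theta_j\omega_j$. By Lemma \ref{lem:branches} it is equivalent to
\[
\mathrm{id}\oplus h_1\oplus\dots\oplus h_{|\theta|},\qquad h_\alpha\in\Pi(a_\alpha,b_\alpha),
\]
where each $h_\alpha$ has weight $\omega_j$ for some $j$ with $\theta_j>0$. A change of basis in the target multiplies our determinant by a unit in the completion of $A$. After such a change, the target is $\CR^{b_0}\oplus\dots\oplus\CR^{b_{|\theta|}}$, and for each $\alpha\geq1$ the components of $f,g_1,\dots,g_\ell$ in $\CR^{b_\alpha}$ factor through $h_\alpha$.

Write each of the remaining $(n-1)\ell$ columns $g_k$ as the sum of its components in the summands $\CR^{b_\alpha}$, and expand the determinant. Since $(n-1)\ell<|\theta|$, in each term there is an $\alpha\geq1$ used by none of these columns. The whole matrix of this term then factors through $h_\alpha\oplus\mathrm{id}$. The map $h_\alpha:V^{a_\alpha}\to V^{b_\alpha}$ is square because $\omega_j\cdot n\delta=0$. So the term is the product of $\det h_\alpha$, which has weight $\omega_j$, with a determinant of weight $\theta-\omega_j$. Taking graded components finishes the proof.
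\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The divisor $D_0$ is swept out by lines contracted by the Hilbert--Chow map, and $L_\theta$ has degree $\ell(\theta)$ on them. For $j\neq 0$, the divisor $D_j$ is swept out by curves along which one point moves on $E_j$, and $L_\theta$ has degree $\theta_j$ on these. So if $\theta\notin\CF$, every section of $L_\theta$ is divisible by some $z_k$. A nonzero section vanishes to finite order along each $D_k$. It therefore suffices to generate $S(\theta)$ for $\theta\in\CF$, which we do by induction on $\ell(\theta)+|\theta|$.

If $\ell(\theta)=0$, apply Propositions \ref{prop:surj} and \ref{prop:product}(2) on a model $M_\zeta$ with $\theta$ adjacent to $\zeta\in\CF$.

If $\ell(\theta)>0$, choose $\sigma\in W$ such that the closed Weyl chamber $\sigma^{-1}\Q_{\geq0}^I$ contains $\theta$ and lies in $\CF$. For generic $\zeta$ in this chamber, reflections identify $M_\zeta(n\delta,e_0)$ with $M_+(\sigma*n\delta,e_0)$. On the latter variety, Propositions \ref{prop:surj} and \ref{prop:product}(1) give
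\begin{equation}\label{eq:chamber}
S(\theta)=\prod_iS(\sigma^{-1}e_i)^{(\sigma\theta)_i}.
\end{equation}
So we may assume that $\theta$ is a vertex. If $\theta\notin\Theta_n$, then Proposition \ref{prop:pigeon} applies. The weights $\theta-\omega_j$ that occur there lie in $\CF$, and we are done by induction.
\end{proof}

\begin{example}
Let $\Gamma$ be the quaternion group, of type $D_4$, with central curve $E_4$. The vertices of level one have arbitrary $(\theta_1,\dots,\theta_4)\in\N^4$. The vertices of level two are those for which $\theta_1,\theta_2,\theta_3$ have the same parity and $\theta_1,\dots,\theta_4$ are not all even. Hence
\[
\Theta_2=\{e_0,\ e_1,\ e_2,\ e_3,\ e_4-e_0,\ e_4\},
\]
and only the last element has level two.
\end{example}

\subsection{Formulas for the generators}\label{sec:explicit}

Reflections identify $M_+(\sigma*0,e_0)$ with a quiver variety of dimension vector zero, which is a point.

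\begin{definition}
For $\sigma\in W$, let $J_\sigma\subset\C[x,y]$ be the unique $\Gamma$-invariant ideal with dimension vector $\sigma*0$.
\end{definition}

By uniqueness $J_\sigma$ is homogeneous. For $\Gamma=\{\pm1\}$ these ideals are the powers of $(x,y)$. Any vertex $\theta\in We_i$ can be written as $\sigma^{-1}e_i$ with $\sigma^{-1}\Q^I_{\geq0}\subset\CF$, and the ideal in Theorem \ref{thm:main2} is $J_\sigma$ for any such $\sigma$. The proof restricts determinants along the map that adds a fixed punctual scheme. This technique is used for the ideals $(x,y)^k$ in \cite[\S4]{CGOT2}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The bundle $L_{\omega_j}$ is pulled back from $\Sym^n X$, so $S(\omega_j)=\Sym^nH^0(X,\det\CR_j)$. This space is spanned by norms.

Let $\theta=\sigma^{-1}e_i$ as above. Since $C\delta=0$, we have $\sigma*n\delta=\sigma*0+n\delta$. Thus
\[
S(\theta)=H^0\big(M_+(\sigma*0+n\delta,e_0),\det\CV_i\big).
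\]
Let $K$ be the ideal of $n$ distinct free orbits $\Gamma p_1,\dots,\Gamma p_n$. We claim that the reflections send the corresponding point of $M_\zeta(n\delta,e_0)$ to $J_\sigma\cap K$. They preserve the traces of closed paths of positive length, because $q'p'=qp$. These traces agree for $K$ and $J_\sigma\cap K$, because $\C[x,y]/J_\sigma$ is supported at the origin. Traces separate the points of the affine quotient $\C^{2n}/(\Gamma\wr S_n)$, and the resolution is an isomorphism over the image of $K$. This proves the claim.

By Propositions \ref{prop:surj} and \ref{prop:product}(1), $S(\theta)$ is generated over $A$ by the maximal minors of the evaluation map. At $J_\sigma\cap K$ this map is
\[
(\rho_i\otimes\C[x,y])^\Gamma\longrightarrow(\rho_i\otimes\C[x,y]/J_\sigma)^\Gamma\oplus\rho_i^{\oplus n},\qquad g\longmapsto(\bar g,g(p_1),\dots,g(p_n)).
\]
Extend a basis of $(\rho_i\otimes J_\sigma)^\Gamma$ to a basis of the source. A nonzero minor must use all the added vectors. It is then block triangular, and equals a constant times $\det(g_k(p_m))$ with $g_k\in(\rho_i\otimes J_\sigma)^\Gamma$. Finally, the tuples $(p_1,\dots,p_n)$ used here form the complement of a set of codimension two, so the trivialization of $L_\theta$ on them is unique up to a scalar.
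\end{proof}

\subsection{Minimality}

Let $\Dec(\theta)\subset S(\theta)$ be the span of the products of two sections of nonzero degrees, and let $\fm\subset A$ be the ideal of the origin. By Theorem \ref{thm:main1}, $\Dec(\theta)$ lies in the $A$-span of the monomials of degree $\theta$ in the listed generators that have at least two factors.

\begin{proof}[Proof of Theorem \ref{thm:necessary}(1)]
As $D_k$ is exceptional, the sections of $\CO(D_k)$ form the module $Az_k$. Suppose that $az_k$ is a product of two sections of nonzero degrees, homogeneous for the scaling action. Its divisor is not prime, so $a\in\fm$. Hence the degree of $z_k$ is necessary.

Let $\theta\in\Theta_n$ have level one, and put $d=|\theta|\leq n-1$. Let $L$ be the line bundle on $X$ with degree $\theta_j$ on $E_j$. Then $S(\theta)=\bigwedge^nH^0(X,L)$ is the space of alternating sections of $L^{\boxtimes n}$, as in \cite[\S5]{EGL}.

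Since $E$ is a tree of lines, $H^0(E,L)$ has dimension $d+1$. The restriction from $H^0(X,L)$ is onto. Indeed $H^1(X,\CO(-E))=0$ by rationality, and this implies $H^1(X,L(-E))=0$ because $L$ is globally generated and $H^2$ vanishes on $X$. So restriction to $E^{d+1}\times X^{n-d-1}$ is nonzero on $S(\theta)$. Every restricted section has the form $\Omega\boxtimes\tau$, where $\Omega$ spans $\bigwedge^{d+1}H^0(E,L)$.

Each monomial contributing to $\Dec(\theta)$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] It lies in $S(\omega_j)S(\theta-\omega_j)$ with $\theta_j>0$. It restricts to zero, since $L\otimes(\det\CR_j)^{-1}$ has only $d$ independent sections on $E$.
\item[(b)] It is divisible by $z_k$ with $k\neq0$, and so vanishes when the first point lies on $E_k$. As $L|_E$ is globally generated, $\Omega$ does not vanish identically on $E_k\times E^d$. Hence $\tau=0$.
\item[(c)] It is divisible by $z_0$, and so vanishes to order at least two along the diagonals of $X^n$. If $d\geq1$, then $L|_E$ separates tangent vectors on some $E_j$. So $\Omega$ has a nonzero first derivative at some point of a diagonal, and again $\tau=0$.
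\end{enumerate}
This settles the case $d\geq1$. If $d=0$, then $\theta=e_0$, and by \eqref{eq:chamber} the monomials of kind (c) lie in $z_0S(3e_0)=z_0S(e_0)^3\subset\fm S(e_0)$. The others lie in the kernel of restriction, which is a proper graded submodule. Nakayama's lemma gives $\Dec(e_0)\neq S(e_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}(2)]
By assumption there is a point $P\in E_j^n$ whose coordinates include all the nodes of $E$ on $E_j$. View $S(\omega_j)$ as the symmetric sections of $(\det\CR_j)^{\boxtimes n}$. Some norm is nonzero at $P$, so it suffices to show that $\Dec(\omega_j)$ vanishes at $P$.

Each monomial contributing to $\Dec(\omega_j)$ is divisible by some $z_k$. The case $k=j$ is clear. If $k=0$, its restriction to $E_j^n$ is a symmetric multilinear form that vanishes on a diagonal, and so is zero. Otherwise it vanishes whenever one point lies on $E_k$. The bundle $\det\CR_j$ is trivial on the connected component of $\bigcup_{i\neq j}E_i$ containing $E_k$. So the monomial also vanishes when one point is the node where this component meets $E_j$.
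\end{proof}

For the last part we need ideals with large socle.

\begin{lemma}\label{lem:socle}
Fix $\sigma\in W$ and $m\geq1$. For all large $n$ there is an ideal $J\in M_+(\sigma*0+n\delta,e_0)$ such that the socle of $\C[x,y]/J$ contains each irreducible representation at least $m$ times.
\end{lemma}

\begin{proof}
Let $J_1,J_2$ be homogeneous invariant ideals of finite colength. Choose coprime, nonconstant, homogeneous invariants $\varphi,\psi\in J_1\cap J_2$, and put $J=\varphi J_1+\psi J_2$. The Koszul resolution of $(\varphi,\psi)$ shows that
\[
(\varphi,\psi)/J\simeq\C[x,y]/J_1\oplus\C[x,y]/J_2,
\]
and that the dimension vector of $\C[x,y]/(\varphi,\psi)$ lies in $\ker C=\Z\delta$. So this operation adds dimension vectors modulo $\delta$, and the new socle contains the sum of the two old ones.

Every irreducible representation occurs in the socle of some $\C[x,y]/(x,y)^k$, so we can make the socle as large as required. The orbit $We_0$ is all of $e_0+C\Z^I$, since $e_0$ is the only dominant weight in this coset. As $\sigma'e_0=e_0-C(\sigma'*0)$, the ideals $J_{\sigma'}$ for $\sigma'\in W$ realize every dimension vector modulo $\delta$. One more operation therefore gives an ideal of dimension vector $\sigma*0+n_0\delta$ for some $n_0$. For larger $n$ we add free orbits.
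\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}(3)]
Write the vertex as $\sigma^{-1}e_i$ as in Section \ref{sec:explicit}. We work on $M_+(v,e_0)$ with $v=\sigma*0+n\delta$, where it becomes the weight $e_i$. The vector $\nu=e_0-Cv$ does not depend on $n$. Take $J$ as in Lemma \ref{lem:socle}, with $m\geq1-\nu_k$ for all $k$.

For each $k$, choose an invariant ideal $J'\supset J$ of dimension vector $v-e_k$. The Koszul complex of $x,y$ on $\C[x,y]/J'$ has homology $\C$, $J'/(x,y)J'$, and the socle. Its Euler characteristic shows that the representation $J'/J$ occurs in $J'/(x,y)J'$ at least $\nu_k+2+(m-1)\geq2$ times. Varying $J$ inside $J'$ therefore gives a projective line through $J$, on which any $L_\chi$ has degree $\chi_k$.

It follows that all sections of $L_\chi$ vanish at $J$ unless $\chi\in\N^I$. Since $e_i$ is not a sum of two nonzero elements of $\N^I$, every product of two sections of nonzero degrees with total degree $e_i$ vanishes at $J$. But $\det\CV_i$ is globally generated.
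\end{proof}

\section{Base loci of nef and movable line bundles}\label{sec:nef}

In this section we prove Theorem \ref{thm:tame}.

\subsection{Finite and affine quivers}

Corollary \ref{cor:normal} covers the weights adjacent to the stability condition. The next lemma reduces all nef and movable line bundles to this case. When $Z$ contains a simple representation of the enlarged quiver, closely related statements are proved in \cite{BCS1}.

\begin{lemma}\label{lem:walk}
Let $Q$ have finite or affine type, let $v$ be dominant, and let $L$ be a nef or movable line bundle on a nonempty $M_\zeta$. Then there are $\theta$ with $L\simeq L_\theta$, a generic $\zeta'$ with $\theta$ adjacent to it, and an isomorphism in codimension one $M_\zeta\dashrightarrow M_{\zeta'}$ preserving every $L_\chi$. If $L$ is nef, this map is an isomorphism.
\end{lemma}

\begin{proof}
Write $L=L_\theta$. After perturbing $\zeta$, the open segment from $\zeta$ to $\theta$ crosses the hyperplanes $u^\perp$, $0\neq u\leq v$, one at a time. We first arrange that
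\begin{equation}\label{eq:slack}
\Delta(k\beta)>k\qquad(k\geq1)
\end{equation}
for every crossed hyperplane $\beta^\perp$, where $\beta\in\N^I$ is primitive.

We have $\Delta(k\beta)\geq k^2(\beta,\beta)\geq2k^2$ unless $Q$ is affine and $\beta=\delta$. In that case $\Delta(k\delta)=k\,\delta\cdot w$, which is positive by Lemma \ref{lem:kac}. So only the case $\delta\cdot w=1$ remains. Here we may label the vertices so that $w=e_0$, and dominance forces $v=n\delta$. If $n=1$, then $\iota$ or $\jmath$ trivializes $L_{e_0}$, and we add a multiple of $e_0$ to $\theta$ so that $\delta^\perp$ is not crossed. Suppose $n\geq2$. For $\zeta\cdot\delta>0$, the Hilbert--Chow lines away from the origin sweep out a divisor, and $L$ has degree $\theta\cdot\delta$ on them. Thus $\theta\cdot\delta\geq0$, and $\delta^\perp$ is not crossed. For $\zeta\cdot\delta<0$ the same argument applies to the dual representations. This gives \eqref{eq:slack}.

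By induction it suffices to cross the first hyperplane $\beta^\perp$. Let $\eta$ be the crossing point, rescaled to be integral, and let $\zeta'$ lie just beyond it. Then $\eta$ is adjacent to both $\zeta$ and $\zeta'$. By Lemmas \ref{lem:window} and \ref{lem:kac}, the semiample bundle $L_\eta$ has section ring $\bigoplus_kR(k\eta)$ on both varieties. We obtain projective surjections with connected fibers onto a normal variety,
\[
M_\zeta\xrightarrow{\ \pi\ }Y=\Proj\bigoplus_{k\geq0}R(k\eta)\xleftarrow{\ \pi'\ }M_{\zeta'}.
\]
On a curve contracted by $\pi$, the degree of $L_\zeta$ is positive and that of $L_\eta$ is zero, so the degree of $L$ is negative. Hence $\pi$ is birational and contracts no divisor, and it is an isomorphism if $L$ is nef.

The varieties $M_\zeta$ and $M_{\zeta'}$ have the same dimension and trivial canonical bundles. They are therefore birational minimal models over $Y$, and so are isomorphic in codimension one \cite[Theorem 3.52]{KM}. Thus $\pi'$ contracts no divisor. If $L$ is nef, then $Y$ is smooth, so $\pi'$ is an isomorphism.

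Finally, let $|\chi\cdot\beta|\leq1$. For all large $k$, the weight $\chi+k\eta$ satisfies the hypothesis of Lemma \ref{lem:window} for both $\zeta$ and $\zeta'$. Indeed, for multiples $u$ of $\beta$ this follows from \eqref{eq:slack}, and for other $u$ the term $k\eta\cdot u$ dominates. So $\pi_*L_\chi$ and $\pi'_*L_\chi$ are both the sheaf associated with $\bigoplus_{k\gg0}R(\chi+k\eta)$. Such $\chi$ generate $\Z^I$, so the birational map preserves every $L_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame} for finite and affine $Q$]
By reflections we may assume that $v$ is dominant. An isomorphism in codimension one does not change section rings. So Lemma \ref{lem:walk} and Corollary \ref{cor:normal} give (2), (3), and the statement on movable line bundles.
\end{proof}

\subsection{Wild quivers}

It remains to show that (2) and (3) fail for every other quiver. We use the skew-symmetric $3\times3$ matrices, a well-known example of a semistable space of singular matrices (see \cite{DM}).

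\begin{proposition}\label{prop:wild}
If $Q$ has neither finite nor affine type, then some Nakajima variety of $Q$ has a semiample line bundle that is not globally generated.
\end{proposition}

\begin{proof}
Nakajima varieties do not depend on the orientation of $Q$, so we may choose it. We first find a full acyclic subquiver $Q'$, a vertex $o\notin Q'$, and an exceptional representation $T$ of $Q'$ such that
\[
m=\sum_{\text{edges }\{j,o\},\ j\in Q'}\dim T_j\geq3.
\]
If two vertices $j,o$ are joined by at least three edges, take $Q'=\{j\}$ and $T=\C$. Otherwise $Q$ contains a full affine subquiver $Q'\neq Q$. Let $o$ be a vertex outside $Q'$ joined to it, and let $T$ be a sufficiently large indecomposable preprojective representation. We orient the edges between $Q'$ and $o$ towards $o$.

The dimension vector $\beta$ of $T$ is a real root, and so is primitive. By \cite[Theorem 6.1]{Schofield} there is a weight $\chi$ with $\chi\cdot\beta=0$ and $\chi\cdot\dim T'>0$ for all subrepresentations $0\neq T'\neq T$. We may take $\chi_o=0$. Choose also $\chi'\in\Z^I$ with $\chi'\cdot\beta=-1$ and $\chi'_o=1$.

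Put $v=3\beta+3e_o$, with $V|_{Q'}=T\otimes\C^3$ and $V_o=\C^3$. Choose $w$ with positive entries such that $v$ is dominant. The arrows into $o$ are then given by $m$ matrices $B_1,\dots,B_m$ of size $3\times3$. Setting the reverse arrows, $\iota$ and $\jmath$ to zero, every such tuple gives a point of $Z$. Let $x\in Z$ come from a tuple that spans the skew-symmetric matrices.

A subrepresentation $V'$ of $x$ satisfies $\chi\cdot\dim V'\geq0$. Equality holds only if $V'|_{Q'}=T\otimes K$ for a subspace $K\subset\C^3$. In that case $V'_o$ contains $\sum B_kK$, which has dimension at least $\dim K$, so $\chi'\cdot\dim V'\geq0$. Hence $x$ is $\theta$-semistable for $\theta=N\chi+\chi'$ with $N$ large, since also $\theta\cdot v=0$.

An element of $R(\theta)$ restricts to a semi-invariant of $(B_1,\dots,B_m)$ for $\GL_3\times\GL_3$, of weight $(\det^{-1},\det)$. Such a semi-invariant is a linear combination of the coefficients of $\det(\sum t_kB_k)$. Skew-symmetric $3\times3$ matrices are singular, so $R(\theta)$ vanishes at $x$.

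Now choose a generic $\zeta$ with $\theta$ adjacent to it. By Lemmas \ref{lem:window} and \ref{lem:kac}, the semiample bundle $L_\theta$ on $M_\zeta$ has section ring $\bigoplus_kR(k\theta)$. If $L_\theta$ were globally generated, this ring would be integral over the subring generated by $R(0)$ and $R(\theta)$. Then $R(k\theta)$ would vanish at $x$ for all $k\geq1$, which contradicts the semistability of $x$.
\end{proof}

A semiample line bundle is nef, and it is globally generated if its section ring is generated in degree one. So Proposition \ref{prop:wild} shows that both (2) and (3) fail for such $Q$. This completes the proof of Theorem \ref{thm:tame}.

\end{document}
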